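\documentclass[aps,prb,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\tr{{\rm tr}\,}

\begin{document}
\title{The Shear Modulus of a Dense Electron Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The collisionless shear modulus $\mu$ of an electron liquid enters the
low-frequency limit of the dynamical exchange-correlation kernels. Unlike the
bulk modulus, it is not determined by the equation of state. We obtain the
high-density expansion of $\mu/n$ through order $r_s\ln r_s$, with all
coefficients in closed form. Its correlation part is, in Hartree units,
$0.0608\ln r_s+0.0234+0.0653\,r_s\ln r_s$ in three dimensions and
$-0.3314-0.6120\,r_s\ln r_s$ in two. The calculation rests on two results for a
{\it sheared Fermi sea}. First, the contribution of the ring diagrams to $\mu$
is expressed at any density through the energy and the static screened
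interaction of the undeformed liquid. Second, the second-order exchange energy
of an arbitrary ellipsoidal sea is reduced to an angular integral of an
elementary function. As applications we determine the frequency integral of the
shear viscosity at high density, and the leading correlation correction to the
dispersion of the two-dimensional plasmon.
\end{abstract}
\maketitle

\section{Introduction}

A Fermi liquid that is sheared faster than its quasiparticles can collide
responds like a {\it solid}. The deformation is passed on to the Fermi surface,
and the energy stored in this way defines a shear modulus $\mu$. Conti and
Vignale \cite{CV} showed that $\mu$ and the bulk modulus $K$ govern the reactive
response of an electron liquid for $qv_F\ll\omega\ll E_F$. They also found that
\begin{equation}
 \frac{\mu}{\mu_0}=\frac{1+\bar F_2}{1+\bar F_1},\qquad
 \mu_0=\frac{2nE_F}{d+2}. \label{landau}
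\end{equation}
Here $n$ is the density and $d$ the dimension. The $\bar F_l$ are the angular
moments of the Landau function: $\bar F_l=F_l/(2l+1)$ for $d=3$, and
$\bar F_l=F_l/2$ for $d=2$, $l\ge1$. The difference $\mu-\mu_0$ equals
$n^2f_{xcT}(0)$, where $f_{xcT}(\omega)$ is the transverse kernel of
time-dependent current-density functional theory.

The two moduli are known to very different degrees. The bulk modulus follows
from the ground-state energy. The high-density expansion of that energy was
carried through order $r_s\ln r_s$ long ago, in three
\cite{GMB,DuBois,CM,OMS} and in two \cite{RK,II} dimensions, and has recently
been pushed further \cite{MPP,Imoto}. For the shear modulus, Ref.~\cite{CV} gives
the first-order exchange term, an upper bound, and an interpolation to the Wigner
crystal. Correlation effects have otherwise been estimated from mode-coupling
theory \cite{NCT} or from approximate Landau parameters \cite{QV}. Monte Carlo
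calculations provide Landau parameters at selected densities
\cite{Kwon,DN,VDMC}.

In this paper we calculate the correlation part of $\mu$ for the paramagnetic
liquid. We use Hartree atomic units and the coupling constant
\begin{equation}
 \lambda=\frac1{\pi k_F}=\Big(\frac4{9\pi}\Big)^{1/3}\frac{r_s}{\pi}\quad(d=3),
 \qquad \lambda=\frac1{k_F}=\frac{r_s}{\sqrt2}\quad(d=2).
\end{equation}
In three dimensions we find
\begin{equation}
 \frac{\mu}{\mu_0}=1+\frac\lambda2+\big(3\ln\lambda+8\ln2+1\big)\lambda^2
 +\frac{53\pi^2+276-144\ln2}{36}\,\lambda^3\ln\lambda+O(\lambda^3),
 \label{main3}
\end{equation}
and in two dimensions
\begin{equation}
 \frac{\mu}{\mu_0}=1+\frac{2\lambda}{3\pi}
 -\Big[2-\frac{8(2G-1)}{\pi^2}\Big]\lambda^2
 -\Big(\frac{58}{\pi}-15\Big)\lambda^3\ln\lambda+O(\lambda^3),
 \label{main2}
\end{equation}
where $G=0.91596\ldots$ is Catalan's constant.

The terms linear in $\lambda$ are those of Ref.~\cite{CV}. The term
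$3\lambda^2\ln\lambda$ can also be extracted from the two-pair spectrum of
Refs.~\cite{NCT,CV}, or from the second-order polarization recently analyzed by
Marques, Pires and Pittalis \cite{MPP}. We use both as checks. We have not found
the other four coefficients in the literature. The same applies to
Eq.~(\ref{ring}), which sums the ring diagrams for $\mu$ at all densities, and to
Eq.~(\ref{e2xA}), which gives the second-order exchange energy at finite strain.

Equations (\ref{main3}) and (\ref{main2}) are exact in the sense of many-body
perturbation theory, as are the energy expansions of Refs.~\cite{GMB,CM,RK}. We
assume a normal Fermi liquid and evaluate the contributing diagrams analytically.
The order of the omitted diagrams is determined by power counting. We do not
prove a mathematical bound on the remainder.

The plan of the paper is the following.

In Section \ref{sec2} we write $\mu$ as a strain derivative of the energy and
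identify the diagrams that are needed.

In Section \ref{sec3} we sum the ring diagrams.

In Section \ref{sec4} we evaluate the second-order exchange diagram.

In Section \ref{sec5} we treat the rings with one exchange insertion, which
complete the last term of Eq.~(\ref{main3}).

In Section \ref{sec6} we collect the results and apply them to the viscosity and
to the plasmon dispersion.

\section{The shear modulus as a strain derivative}
\label{sec2}

\subsection{The sheared Fermi sea}

Let $u$ be a symmetric traceless tensor and $A=e^u$. The occupation numbers
\begin{equation}
 n_{\vec p}=\Theta\big(k_F-|A^{-1}\vec p\,|\big)
\end{equation}
describe an ellipsoidal Fermi sea with the same density as the spherical one. To
first order its surface is displaced by $\delta k=k_F\,\hat p\cdot u\hat p$,
which is a pure $l=2$ harmonic.

The energy per particle $\epsilon[A]$ of this state is unchanged when $u$ is
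rotated. We may therefore average any integrand over the orientations of $u$.
Denoting this average by a bar, we have $\overline{u_{ij}}=0$ and
\begin{equation}
 \overline{u_{ij}u_{kl}}=\frac{\tr u^2}{(d-1)(d+2)}
 \Big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}
 -\frac2d\,\delta_{ij}\delta_{kl}\Big). \label{avg}
\end{equation}
In Landau theory \cite{Nozieres} the displacement $\delta k$ costs an energy
density $(dn/2m^*)(1+\bar F_2)\overline{\delta k^2}$, with $m^*=1+\bar F_1$.
Equation (\ref{avg}) gives $\overline{\delta k^2}=2k_F^2\,\tr u^2/[d(d+2)]$.
Comparison with Eq.~(\ref{landau}) then shows that
\begin{equation}
 \epsilon[A]=\epsilon[1]+\frac\mu n\,\tr u^2+o(u^2). \label{def}
\end{equation}

Microscopically, Landau's energy functional is the real part of the
linked-cluster series built on the occupation numbers $n_{\vec p}$
\cite{Nozieres,Rice}. We can thus apply Eq.~(\ref{def}) diagram by diagram,
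without calculating $F_1$ and $F_2$ separately.

\subsection{Classification of the diagrams}

A diagram with $j$ Coulomb lines contributes to $\epsilon$ at order
$\lambda^{j-2}$, unless it diverges at small momentum transfer. The
classification of these divergences \cite{GMB,CM,RK} carries over to the sheared
sea, for the following reasons.

{\it (i) Repeated momentum transfers.} Suppose that $\ell$ lines carry the same
small momentum $\vec q$ and a frequency of order $q$. They join $\ell$
polarization insertions. For every $A$ the free insertion $\Pi_0$ and its
first-order correction $\Pi_1$ tend to finite functions of $\hat q$ and
$\omega/q$; see Eq.~(\ref{Pi1}). The radial integral is therefore
$\int dq\,q^{d-\ell(d-1)}$. Its exponent does not depend on $A$, and so is not
changed by strain derivatives. Screening cuts the integral off at
$(q/k_F)^{d-1}\sim\lambda$.

Up to logarithms, the divergent rings of $\Pi_0$ then sum to order $\lambda^0$
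for $d=3$ and to order $\lambda$ for $d=2$. Each Coulomb line inside an insertion
costs one more power of $\lambda$.

{\it (ii) Loops with three or more soft vertices.} Their leading parts cancel in
the sum over orderings \cite{loops}, because on a flat patch of the Fermi surface
the commutator of two density operators is a number. This remains true when the
velocity is not normal to the patch.

{\it (iii) Small denominators.} Two strain derivatives can turn an energy
denominator $\Delta^{-1}$ into $\Delta^{-3}$. Momentum conservation requires at
least two particle-hole pairs in an intermediate state, and their phase space is
$\Delta^3d\Delta$ up to logarithms. The integral still converges, in agreement
with the finite collisionless viscosity \cite{CV,QV}.

It follows that
\begin{equation}
 \mu=\mu_0+\mu_r+\mu_{2x}+\mu_{rx}+O(n\lambda). \label{split}
\end{equation}
Here $\mu_r$ comes from the rings, including first-order exchange, $\mu_{2x}$
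from second-order exchange, and $\mu_{rx}$ from rings that contain one $\Pi_1$
and at least one $\Pi_0$. In two dimensions the lowest diagram of the last class
converges, so that $\mu_{rx}$ belongs to the remainder.

\section{The ring diagrams}
\label{sec3}

\subsection{Expression in terms of the undeformed liquid}

Write $\int_p=\int d^dp/(2\pi)^d$ and $\Delta=\vec p\cdot\vec q+q^2/2$, and let
$v(q)$ be the Coulomb interaction. The ring energy is
\begin{equation}
 n\epsilon_r[A]=\frac12\,{\rm Re}\int_q\Big[\int\frac{d\omega}{2\pi i}
 \ln(1+v\Pi_0)-nv\Big],
\end{equation}
where
\begin{equation}
 \Pi_0=2\int_p n_{\vec p}(1-n_{\vec p+\vec q})
 \Big[\frac1{\Delta-\omega-i0}+\frac1{\Delta+\omega-i0}\Big].
\end{equation}
The sheared sea is not a ground state, so $\Delta$ can be negative and the
frequency contour cannot simply be rotated. For $\omega>0$ we separate the
retarded function $\Pi_0^R$:
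\begin{equation}
 \Pi_0=\Pi_0^R+2\pi iS_-,\qquad
 S_-=2\int_p n_{\vec p}(1-n_{\vec p+\vec q})\,\delta(\omega+\Delta).
\end{equation}

The function $S_-$ counts the transitions that {\it lower} the energy.
Geometrically, $qS_-$ measures the part of one cross section of the ellipsoid
that is not covered by a larger, similar cross section whose center is displaced
by $O(uq)$. Hence $S_-=O(u)$, and $S_-$ vanishes unless $\omega=O(uqk_F)$.

With $W^R=v/(1+v\Pi_0^R)$ we have
\begin{equation}
 \ln(1+v\Pi_0)=\ln(1+v\Pi_0^R)+\ln(1+2\pi iW^RS_-). \label{linepole}
\end{equation}
We call the two resulting contributions the line term and the pole term, after
the analogous separation of the self-energy \cite{QF}.

{\it The line term.} In $\Pi_0^R$ the product $n_{\vec p}n_{\vec p+\vec q}$
cancels under $\vec p\to-\vec p-\vec q$. What remains depends only on the
distribution of $\vec p\cdot\hat q$ over the sea. This distribution is $s^{-d}$
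times that of a sphere of radius $sk_F$, where $s=|A\hat q|$.

For each direction $\hat q$ we therefore recover the random phase approximation
(RPA) for an {\it isotropic} liquid with Fermi wave vector $sk_F$ and squared
charge $s^{-d}$. The subtracted term $nv$ is invariant under this replacement.
The auxiliary liquid has density $s^dn$, energy unit $s^{-2d}$ and density
parameter $s^{-d-1}r_s$. Thus
\begin{equation}
 \epsilon_{\rm line}[A]=\Big\langle s^{-d}\,
 \epsilon_{xc}^{\rm RPA}\big(s^{-d-1}r_s\big)\Big\rangle_{\hat q}\,.
 \label{scaling}
\end{equation}
A similar angular average was used in Ref.~\cite{Calvera} for the ground state
of electrons with an anisotropic mass, a problem in which there is no pole term.

Expanding $s^2=\hat q\cdot e^{2u}\hat q$ and using Eq.~(\ref{avg}), we find to
second order
\begin{equation}
 \overline{\ln s}=\frac{\tr u^2}{d+2},\qquad
 \overline{(\ln s)^2}=\frac{2\,\tr u^2}{d(d+2)}.
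\end{equation}
The coefficient of $\tr u^2$ in the average of a function of $s$ is therefore
obtained by applying $\partial(\partial+d)/[d(d+2)]$ at $s=1$, where
$\partial=\partial/\partial\ln s$. In Eq.~(\ref{scaling}), $\partial$ acts as
$-d-(d+1)D$, with $D=r_s\,\partial/\partial r_s$.

{\it The pole term.} To order $u^2$ the last logarithm in Eq.~(\ref{linepole})
can be linearized, and $W^R$ can be replaced by the static screened interaction
$W(q)$ of the undeformed liquid. Then
\begin{equation}
 n\epsilon_{\rm pole}=2\int_p\int_{p'}W(|\vec p-\vec p\,'|)\,
 n_{\vec p}(1-n_{\vec p\,'})\,\Theta(p-p'). \label{pole}
\end{equation}
At fixed directions the radial integrals cover the triangle
$k_F+\delta k'<p'<p<k_F+\delta k$. Its area, symmetrized in the two directions,
is $(\delta k-\delta k')^2/4$. If $\theta$ is the angle between the directions,
Eq.~(\ref{avg}) gives
\begin{equation}
 \overline{(\delta k-\delta k')^2}
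 =\frac{4k_F^2\sin^2\theta}{(d-1)(d+2)}\,\tr u^2 .
\end{equation}
Near the Fermi surface, $\int_p$ is $(dn/2k_F)\int dp$ times an angular average.

Adding the two terms we obtain
\begin{equation}
 \frac{\mu_r}{n}=\frac{d+1}{d(d+2)}\,D\big[(d+1)D+d\big]\epsilon_{xc}^{\rm RPA}
 +\frac{d^2n}{2(d-1)(d+2)}
 \Big\langle W\big(2k_F\sin\tfrac\theta2\big)\sin^2\theta\Big\rangle ,
 \label{ring}
\end{equation}
where the average is over pairs of points on the Fermi surface. This is the
central formula of the Section, and it holds at every density. Notice that the
operator annihilates constants. The constant term of the three-dimensional RPA
energy, which involves a numerical quadrature, will thus not be needed.

With $x=\sin(\theta/2)$, the second term of Eq.~(\ref{ring}) equals
$6I_3/(5\pi^2\lambda)$ in three dimensions, where
\begin{equation}
 I_3=\int_0^1\frac{x^3(1-x^2)\,dx}{x^2+\lambda L(x)},\qquad
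 L(x)=1-\sum_{j\ge1}\frac{x^{2j}}{4j^2-1},
\end{equation}
and $L$ is the static Lindhard function. In two dimensions the static
polarization is constant for $q<2k_F$. The same term equals $2I_2/(\pi\lambda)$,
where
\begin{equation}
 I_2=\int_0^1\frac{x^2\sqrt{1-x^2}}{x+\lambda}\,dx
 =\frac13-\frac{\pi\lambda}4-\lambda^2+\frac{\pi\lambda^3}2
 +\lambda^2\sqrt{1-\lambda^2}\;{\rm arcosh}\frac1\lambda . \label{I2}
\end{equation}
For $\lambda>1$ the last term is continued analytically.

\subsection{High-density limit}

The RPA energies have the known expansions \cite{GMB,CM,RK,LG}
\begin{align}
 \epsilon_{xc}^{\rm RPA}&=-\frac3{4\pi^2\lambda}+\frac{1-\ln2}{\pi^2}\ln\lambda
 +{\rm const}+\frac{\pi^2-6}{24\pi^2}\,\lambda\ln\lambda+O(\lambda)&&(d=3),\\
 \epsilon_{xc}^{\rm RPA}&=-\frac4{3\pi\lambda}+{\rm const}
 -\Big(\frac{20}{3\pi}-2\Big)\lambda\ln\lambda+O(\lambda)&&(d=2). \label{e2d}
\end{align}

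To expand $I_3$ we write
$I_3=\frac14-\lambda\int_0^1dx\,x(1-x^2)L/(x^2+\lambda L)$. As $\lambda\to0$ the
last integral approaches $-\frac12\ln\lambda$ plus
\begin{equation}
 \int_0^1\frac{L-1}{x}\,dx-\int_0^1xL\,dx
 =\Big(\frac12-\ln2\Big)-\Big(\frac16+\frac{\ln2}3\Big).
\end{equation}
Both values follow from the series for $L$. At the next order the integrand of
$I_3$ is $\lambda^2(1-x^2)L^2/x^3$. It contains the term $-5\lambda^2/(3x)$,
which is cut off at $x\sim\sqrt\lambda$. Hence
\begin{equation}
 I_3=\frac14+\lambda\Big(\frac12\ln\lambda+\frac{4\ln2-1}3\Big)
 +\frac56\,\lambda^2\ln\lambda+O(\lambda^2).
\end{equation}

Equation (\ref{ring}) now yields, in three dimensions,
\begin{equation}
 \frac{\pi^2\mu_r}{n}=\frac1{10\lambda}+\frac{3\ln\lambda+4\ln2+2}5
 +\Big(\frac{7\pi^2}{90}+\frac8{15}\Big)\lambda\ln\lambda+O(\lambda),
 \label{ring3}
\end{equation}
and in two dimensions
\begin{equation}
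 \frac{\mu_r}{n}=\frac1{6\pi\lambda}-\frac12
 -\Big(\frac{29}{2\pi}-\frac{15}4\Big)\lambda\ln\lambda+O(\lambda).
 \label{ring2}
\end{equation}
The first terms are the exchange moduli $k_F/10\pi$ and $k_F/6\pi$ of
Ref.~\cite{CV}. The leading correlation terms, $(3/5\pi^2)\ln\lambda$ and $-1/2$,
come entirely from the pole term.

\section{Second-order exchange}
\label{sec4}

\subsection{Reduction to an angular integral}

In terms of the two momentum transfers $\vec a$ and $\vec b$, the second-order
exchange energy is
\begin{equation}
 n\epsilon_{2x}={\cal P}\!\int_k\int_a\int_b\frac{v(a)v(b)}{\vec a\cdot\vec b}\;
 n_{\vec k+\vec a}\,n_{\vec k+\vec b}\,(1-n_{\vec k})(1-n_{\vec k+\vec a+\vec b}).
\end{equation}
Let $P(\vec a,\vec b)$ be the integral of the four occupation factors over
$d^dk$, divided by the volume $V_F$ of the sea. For the Coulomb interaction,
$d^da\,v(a)/a$ is proportional to $d\Omega_a\,da/a$ in both dimensions. Therefore
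\begin{equation}
 \epsilon_{2x}=\frac1{8\pi^{2d-2}}\,{\cal P}\!\int d\Omega_a\,d\Omega_b\,
 \frac{\Phi}{\hat a\cdot\hat b},\qquad
 \Phi=\int_0^\infty\frac{da}a\int_0^\infty\frac{db}b\,P(\vec a,\vec b).
 \label{Phi}
\end{equation}

It is legitimate to take the principal part in the angle $\theta$ between
$\vec a$ and $\vec b$. Indeed, after the average over orientations of $u$, the
values of $P$ at $\theta$ and at $\pi-\theta$ differ by
$O(\min(a,b)|\cos\theta|)$. Pairing these two angles makes the integral
absolutely convergent.

The measure $da\,db/ab$ is scale invariant, so $\Phi$ is invariant under linear
maps of momentum space. For the ellipsoid it equals $\Phi(\theta')$, where
$\Phi(\theta)$ refers to the unit ball and $\theta'$ is the angle between
$A^{-1}\vec a$ and $A^{-1}\vec b$. For the ball all excitation energies are
positive, so $\Phi(\theta)=0$ when $\theta>\pi/2$. We now show that
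\begin{equation}
 \Phi(\theta)=\frac4{3\pi}\,t^3,\qquad t\equiv\frac\pi2-\theta\ge0 .
 \label{cube}
\end{equation}

Multiply out the occupation factors and take the part that is odd in $\vec b$.
The product of four $n$'s drops out after a shift of $\vec k$. If $C(r)$ is the
fractional overlap of two unit balls whose centers are a distance $r$ apart, the
rest is
\begin{align}
 P(\vec a,\vec b)-P(\vec a,-\vec b)={}&C(|\vec a-\vec b|)-C(|\vec a+\vec b|)
 \nonumber\\
 &-\int\frac{d^dk}{V_F}\,n_{\vec k}\,(n_{\vec k+\vec a}-n_{\vec k-\vec a})
 (n_{\vec k+\vec b}-n_{\vec k-\vec b}). \label{odd}
\end{align}
For $0<\theta<\pi$ each line is absolutely integrable with the measure
$da\,db/ab$.

In the first line put $b=\tau a$. Since $C(0)=1$, Frullani's formula for the
integral over $a$ gives
\begin{equation}
 \int_0^\infty\frac{d\tau}\tau\ln\frac{|\hat a+\tau\hat b|}{|\hat a-\tau\hat b|}
 =4\sum_{j\ \rm odd}\frac{\cos j\theta}{j^2}=\pi t . \label{first}
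\end{equation}

In the second line, each radial integral is the logarithm of the ratio of the two
parts into which $\vec k$ divides a chord. This logarithm is $-2f_{\hat a}$, with
\begin{equation}
 f_{\hat a}(\vec k)={\rm arsinh}\frac{\vec k\cdot\hat a}{\sqrt{1-k^2}} .
\end{equation}
The second line thus contributes $-4\Gamma(\theta)$, where $\Gamma$ is the
average of $f_{\hat a}f_{\hat b}$ over the ball. Each slice of the ball parallel
to $\hat a$ and $\hat b$ can be rescaled to the unit disk without changing $f$.
This step is borrowed from Onsager, Mittag and Stephen \cite{OMS}. It shows that
$\Gamma$ does not depend on $d$, so we may work in the disk.

The derivative of $f_{\hat a}$ with respect to the polar angle of $\hat a$ is
$\tan\phi_a$, where $\sin\phi_a$ is the component of $\vec k$ normal to $\hat a$.
In the variables $\phi_a$ and $\phi_b$ we have
$d^2k=\cos\phi_a\cos\phi_b\,d\phi_a\,d\phi_b/\sin\theta$. The disk becomes the
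rectangle $|\phi_a-\phi_b|<\theta$, $|\phi_a+\phi_b|<\pi-\theta$.
Differentiating once with respect to each direction, we find
\begin{equation}
 \Gamma''(\theta)=-\frac1{\pi\sin\theta}\int d\phi_a\,d\phi_b\,
 \sin\phi_a\sin\phi_b=-\frac{\pi-2\theta}{\pi}.
\end{equation}
Reflection symmetry gives $\Gamma(\pi/2)=0$. Since $\tan\phi_a$ is square
integrable on the disk, $\Gamma$ is continuously differentiable. It is also even,
so $\Gamma'(0)=0$. Hence $\Gamma=\pi t/4-t^3/(3\pi)$. Together with
Eq.~(\ref{first}), this proves Eq.~(\ref{cube}).

We insert this result in Eq.~(\ref{Phi}), symmetrize under $\hat b\to-\hat b$,
and put $t'=\pi/2-\theta'$. This gives
\begin{equation}
 \epsilon_{2x}[A]=\frac1{12\pi^{2d-1}}\,{\cal P}\!\int d\Omega_a\,d\Omega_b\,
 \frac{t'^{\,3}}{\sin t} \label{e2xA}
\end{equation}
for an ellipsoid of {\it arbitrary} shape. For $A=1$ it reduces to
\begin{align}
 \epsilon_{2x}&=\frac4{3\pi^3}\int_0^{\pi/2}t^3\cot t\,dt
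 =\frac{\ln2}6-\frac{3\zeta(3)}{4\pi^2}&&(d=3),\\
 \epsilon_{2x}&=\frac2{3\pi^2}\int_0^{\pi/2}\frac{t^3\,dt}{\sin t}
 =G-\frac{8\beta(4)}{\pi^2}&&(d=2),
\end{align}
where $\beta$ is Dirichlet's beta function. These are the known values of
Refs.~\cite{OMS} and \cite{II}. The spherical case in general dimension was
treated by Glasser \cite{Glasser}.

\subsection{Contribution to the shear modulus}

We need the first two moments of $\theta'-\theta$. The first one vanishes
identically, by a standard argument of integral geometry. The ratio $\theta'/\pi$
is the probability that $\vec g\cdot A^{-1}\vec a$ and $\vec g\cdot A^{-1}\vec b$
have opposite signs, for an isotropic random vector $\vec g$. After the average
over orientations of $A$, the vector $A^{-1}\vec g$ is again isotropic. Therefore
$\overline{\theta'}=\theta$.

For the second moment, choose the axes $1$ and $2$ along $\hat a+\hat b$ and
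$\hat a-\hat b$. To first order $\theta'-\theta=(u_{11}-u_{22})\sin\theta$.
Equation (\ref{avg}) then gives
\begin{equation}
 \overline{t'^{\,3}}=t^3+\frac{12\,t\cos^2t}{(d-1)(d+2)}\,\tr u^2+O(u^3).
\end{equation}
Substituting in Eq.~(\ref{e2xA}) we obtain
\begin{align}
 \frac{\mu_{2x}}n&=\frac8{5\pi^3}\int_0^{\pi/2}\frac{t\cos^3t}{\sin t}\,dt
 =\frac{4\ln2-1}{5\pi^2}&&(d=3), \label{x3}\\
 \frac{\mu_{2x}}n&=\frac2{\pi^2}\int_0^{\pi/2}\frac{t\cos^2t}{\sin t}\,dt
 =\frac{2(2G-1)}{\pi^2}&&(d=2). \label{x2}
\end{align}

\section{Exchange corrections to the rings in three dimensions}
\label{sec5}

The logarithm in $\mu_{rx}$ comes from the lowest diagram of its class,
\begin{equation}
 n\epsilon_{rx}\simeq-\frac12\,{\rm Re}\int_qv^2\int\frac{d\omega}{2\pi i}\,
 \Pi_0\Pi_1 . \label{rx}
\end{equation}
Here the polarizations are taken at small $q$, and $\int dq/q$ is replaced by
$-\frac12\ln\lambda$.

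Let $\hat n$ be the outward normal to the sheared Fermi surface. Define
$d\sigma=(\hat n\cdot\vec q)\,dS/(2\pi)^3$ and
$g=[\vec p\cdot\vec q-\omega-i0\,{\rm sgn}(\hat n\cdot\vec q)]^{-1}$. The vertex
correction contributes a product $gg'$. The Fock self-energy shifts
$\vec p\cdot\vec q$ by $\oint d\sigma'v(|\vec p-\vec p\,'|)$ and contributes
$-g^2$. Including spin and symmetrizing, we have
\begin{equation}
 \Pi_0=2\oint d\sigma\,g,\qquad
 \Pi_1=-\oint d\sigma\oint d\sigma'\,v(|\vec p-\vec p\,'|)\,(g-g')^2 .
 \label{Pi1}
\end{equation}
We again split the frequency integral into a line term, taken along the imaginary
axis, and a pole term.

\subsection{The line term}

Put $\vec p=k_FA\hat k$, $\hat e=A\hat q/s$, $x=\hat k\cdot\hat e$,
$\vec\kappa=\hat k-\hat k'$ and $\omega=ik_Fqsy$. Then
\begin{equation}
 d\sigma=\frac{k_F^2qs}{(2\pi)^3}(\hat k\cdot A^{-2}\hat e)\,d\Omega_k,\qquad
 g=\frac1{k_Fqs\,(x-iy)},\qquad \Pi_0=\frac{k_F}{\pi^2s^2}\,R(y),
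\end{equation}
where $R=1-y\psi$ and $\psi=\arctan(1/y)$. Moreover $d\Omega_q=s^3d\Omega_e$ and
$s^{-2}=\hat e\cdot A^{-2}\hat e$. The whole dependence of the integrand on the
strain is then contained in the factor
\begin{equation}
 {\cal G}=\frac{(\hat k\cdot A^{-2}\hat e)(\hat k'\cdot A^{-2}\hat e)}
 {(\hat e\cdot A^{-2}\hat e)(\vec\kappa\cdot A^2\vec\kappa)} .
\end{equation}
Write the average of $\overline{\cal G}$ over the azimuths about $\hat e$ as
$w(x,x')/(2|x-x'|)$. The line term of Eq.~(\ref{rx}) becomes
\begin{equation}
 \epsilon_{rx}^{\rm line}=-\frac6{\pi^3}\,\lambda\ln\lambda
 \int_0^\infty R\,Q[w]\,dy,\qquad
 Q[w]=\frac18\int_{-1}^1\!\int_{-1}^1
 \frac{w\,|x-x'|\,dx\,dx'}{(x-iy)^2(x'-iy)^2}. \label{rxline}
\end{equation}
Without strain $w=xx'$. Equation (\ref{rxline}) then reproduces the known term
$(\pi^2-12\ln2)\lambda\ln\lambda/(4\pi^2)$ of the energy \cite{CM,LG}.

Expanding ${\cal G}$ and using Eq.~(\ref{avg}), we find
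\begin{equation}
 \overline{\cal G}=\frac{xx'}{\kappa^2}+\frac{2\,\tr u^2}{5\kappa^2}
 \Big[1-\frac{\kappa^2}2-(x-x')^2-\frac{xx'}3
 -\frac{2xx'(x-x')^2}{\kappa^2}\Big]+O(u^3).
\end{equation}
The azimuthal averages are
\begin{equation}
 \langle\kappa^{-2}\rangle=\frac1{2|x-x'|},\qquad
 \langle\kappa^{-4}\rangle=\frac{1-xx'}{4|x-x'|^3}. \label{azim}
\end{equation}
The coefficient of $\tr u^2$ in $w$ is therefore
\begin{equation}
 w_2=\frac25\Big[1-|x-x'|-(x-x')^2-\frac43\,xx'+x^2x'^2\Big]. \label{w2}
\end{equation}
The remaining integrals are elementary and are done in Appendix \ref{appA}. They
give
\begin{equation}
 \frac{\pi^2\mu_{rx}^{\rm line}}n=\frac{13\pi^2-84-48\ln2}{60}\,
 \lambda\ln\lambda . \label{rxl}
\end{equation}

\subsection{The pole term}

For a polarization $X$, or a product of polarizations, consider the real part of
$\int X\,d\omega/(2\pi i)$ minus its line term. Let ${\cal J}[X]$ be the
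coefficient of $\tr u^2$ in the angular average of this difference. The
time-ordered and retarded functions differ only through the energy-lowering
transitions, by an amount $O(u)$ in a frequency window of width $O(u)$. Hence
\begin{equation}
 {\cal J}[\Pi_0\Pi_1]=\Pi_0(0)\,{\cal J}[\Pi_1]+\Pi_1(0)\,{\cal J}[\Pi_0],
 \label{leibniz}
\end{equation}
where the argument $0$ denotes the static limit of the undeformed liquid.

To first order in exchange the Landau function is
$F(\theta)=-\lambda/[2\sin^2(\theta/2)]$. The differences of its moments are
finite:
\begin{equation}
 \bar F_1-\bar F_0=\lambda,\qquad \bar F_2-\bar F_0=\tfrac32\lambda .
\end{equation}
Exchange multiplies the static polarization by $(1+\bar F_1)/(1+\bar F_0)$, so
that $\Pi_1(0)=\lambda\Pi_0(0)$.

Exchange affects the weight of the energy-lowering transitions in two ways. The
density matrix element acquires the static vertex factor $1/(1+\bar F_0)$. The
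quasiparticle energy on the displaced surface becomes
$v_F^*(1+\bar F_2)\delta k$, so the sides of the triangle in Eq.~(\ref{pole}) are
multiplied by $1+\bar F_2$. Both factors enter squared, and therefore
\begin{equation}
 {\cal J}[\Pi_1]=2(\bar F_2-\bar F_0)\,{\cal J}[\Pi_0]=3\lambda\,{\cal J}[\Pi_0].
 \label{three}
\end{equation}
Appendix \ref{appB} derives this relation directly from Eq.~(\ref{Pi1}).

The ring logarithm $(3/5\pi^2)\ln\lambda$ in $\mu_r/n$ is the value of
$-(2n)^{-1}\int_qv^2\,\Pi_0(0){\cal J}[\Pi_0]$. By Eqs.~(\ref{leibniz}) and
(\ref{three}), the pole term of Eq.~(\ref{rx}) is $4\lambda$ times this quantity.
Adding Eq.~(\ref{rxl}), we arrive at
\begin{equation}
 \frac{\pi^2\mu_{rx}}n=\Big(\frac{13\pi^2}{60}+1-\frac45\ln2\Big)
 \lambda\ln\lambda+O(\lambda). \label{rx3}
\end{equation}

\section{The high-density expansion and its consequences}
\label{sec6}

\subsection{The shear modulus}

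In three dimensions $\mu_0/n=1/(5\pi^2\lambda^2)$, and the sum of
Eqs.~(\ref{ring3}), (\ref{x3}) and (\ref{rx3}) gives Eq.~(\ref{main3}). In two
dimensions $\mu_0/n=1/(4\lambda^2)$, and the sum of Eqs.~(\ref{ring2}) and
(\ref{x2}) gives Eq.~(\ref{main2}). In terms of $r_s$,
\begin{align}
 \frac\mu n&=\frac{0.7366}{r_s^2}+\frac{0.0611}{r_s}+0.0608\ln r_s+0.0234
 +0.0653\,r_s\ln r_s+O(r_s)&&(d=3),\\
 \frac\mu n&=\frac{0.5}{r_s^2}+\frac{0.0750}{r_s}-0.3314
 -0.6120\,r_s\ln r_s+O(r_s)&&(d=2).
\end{align}

In both cases correlations {\it soften} the dense liquid. The interpolation
formula of Ref.~\cite{CV} has the opposite sign in this limit, since its
correlation part tends to about $+0.003$ for $d=3$ and $+0.002$ for $d=2$.

The series are asymptotic. They are constraints on parametrizations of
$f_{xcT}(0)$, and their truncations should not be used at metallic densities.

\subsection{The upper bound and the viscosity sum rule}

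Let $\eta(\omega)$ be the zero-temperature shear viscosity. The dispersion
relation of Ref.~\cite{CV} reads
\begin{equation}
 \frac2\pi\int_0^\infty\eta(\omega)\,d\omega=\mu_\infty-\mu , \label{KK}
\end{equation}
where the infinite-frequency modulus $\mu_\infty$ is the upper bound of that
paper. It is related to the exchange-correlation energy per particle by
\begin{equation}
 \frac{\mu_\infty-\mu_0}n=-\Big(\frac{14}{15}+\frac45D\Big)\epsilon_{xc}
 \quad(d=3),\qquad
 \frac{\mu_\infty-\mu_0}n=-\Big(\frac54+\frac98D\Big)\epsilon_{xc}\quad(d=2).
\end{equation}
The correlation energy begins with $\pi^{-2}(1-\ln2)\ln r_s-0.04692$ for $d=3$
and with $-0.19250$ for $d=2$ \cite{LG}. Hence
\begin{align}
 \frac2{\pi n}\int_0^\infty\eta\,d\omega
 &=\frac{23-14\ln2}{15\pi^2}\ln\frac1{r_s}-0.0045+O(r_s\ln r_s)&&(d=3),
 \label{sum3}\\
 \frac2{\pi n}\int_0^\infty\eta\,d\omega&=0.5720+O(r_s\ln r_s)&&(d=2).
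\end{align}
The bound is thus saturated at the level of exchange, but its correlation part
has the opposite sign to that of $\mu$.

\subsection{Plasmon dispersion in two dimensions}

The two-dimensional plasmon satisfies $qv_F\ll\omega\ll E_F$ as $q\to0$. Adding
the Hartree field to the elastic equation of motion \cite{CV} gives
\begin{equation}
 \omega^2=2\pi nq+\frac{K+\mu}n\,q^2+o(q^2).
\end{equation}
The bulk modulus is $K/n=D(D-2)\epsilon/4$. To the order needed, the exact
exchange-correlation energy differs from Eq.~(\ref{e2d}) only in the constant,
which does not contribute to $K$. Therefore
\begin{equation}
 \frac{K+\mu}n=\frac3{4\lambda^2}-\frac5{6\pi\lambda}-\frac12
 +\frac{2(2G-1)}{\pi^2}
 -\Big(\frac{77}{6\pi}-\frac{13}4\Big)\lambda\ln\lambda+O(\lambda).
\end{equation}
The leading correlation correction to the dispersion is entirely a shear effect.
It is absent from any theory that uses the compressibility alone.

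\section{Conclusion}

We have obtained the shear modulus of the dense electron liquid, and with it the
ratio $(1+\bar F_2)/(1+\bar F_1)$ of Landau parameters, through relative order
$r_s^3\ln r_s$ in two and three dimensions. The calculation can be done in closed
form because a shear acts simply on the two main classes of diagrams. On the
rings it acts as a direction-dependent change of density and charge, supplemented
by a Fermi-surface term. On second-order exchange it acts as a change of a single
angle. The next coefficient, of order $r_s$ in $\mu/n$, requires all third-order
diagrams and remains to be calculated.

\appendix

\section{Integrals for the exchange-corrected rings}
\label{appA}

Put $z=iy$ and $\gamma=1/(1+y^2)$, and define
\begin{equation}
 B_{ij}=\int_{-1}^1\!\int_{-1}^1|x-x'|\,(x-z)^{i-2}(x'-z)^{j-2}\,dx\,dx'.
\end{equation}
We use $\partial_x^2|x-x'|=2\delta(x-x')$ and $\int_{-1}^1dx/(x-z)=2i\psi$.
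Integration by parts gives
\begin{gather}
 B_{00}=8\gamma R,\qquad B_{01}=4z\gamma-4i\psi,\qquad B_{02}=4(R-\gamma),
 \nonumber\\
 B_{11}=-8R,\qquad B_{12}=2i\psi(1+z^2)+2z,\qquad B_{22}=8/3 .
\end{gather}
Expanding the polynomial weights in powers of $x-z$ and $x'-z$, we find
\begin{gather}
 Q[1]=\gamma R,\qquad Q[xx']=\gamma+\gamma R-3R,\qquad
 Q[(x-x')^2]=3R-\gamma,\nonumber\\
 Q[x^2x'^2]=\gamma+\gamma R+5\big(y^2R-\tfrac13\big).
\end{gather}
The second of these is DuBois' function \cite{DuBois}. For the weight $|x-x'|$
the integrand is $[(x-z)^{-1}-(x'-z)^{-1}]^2$, so that
$Q[|x-x'|]=\psi^2-\gamma$. Equation (\ref{w2}) then gives
\begin{equation}
 Q[w_2]=\frac25\Big[\frac23\gamma R+\frac53\gamma+R-\psi^2
 +5\Big(y^2R-\frac13\Big)\Big].
\end{equation}

The required integrals are
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 X&\pi^{-1}\int_0^\infty X\,dy&\pi^{-1}\int_0^\infty RX\,dy\\ \hline
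 \gamma&\frac12&\frac12(1-\ln2)\\
 \gamma R&\frac12(1-\ln2)&\frac12-\frac{\pi^2}{24}\\
 \psi^2&\ln2&\frac{\pi^2}{16}-\frac12\ln2\\
 R&\frac14&\frac13(1-\ln2)\\
 y^2R-\frac13&-\frac18&\frac15\ln2-\frac{11}{60}
\end{array}
\end{equation}
The first three rows follow from the substitution $y=\cot\psi$. For the last two,
write $R=\int_0^1dx\,x^2/(x^2+y^2)$ and
$y^2R-\frac13=-\int_0^1dx\,x^4/(x^2+y^2)$, and integrate over $y$ first. The
results are
\begin{equation}
 \int_0^\infty R\,Q[w_2]\,dy=\frac\pi{360}\big(84+48\ln2-13\pi^2\big),\qquad
 \int_0^\infty Q[w_2]\,dy=\pi\Big(\frac{19}{60}-\frac8{15}\ln2\Big).
 \label{Qint}
\end{equation}
The first of them gives Eq.~(\ref{rxl}).

\section{Direct evaluation of the pole term}
\label{appB}

Since the pole term is already of second order in $u$, we have
${\cal J}[\Pi_1]={\cal J}[s^{-2}\Pi_1]$. We calculate the time-ordered integral
and the line term of $s^{-2}\Pi_1$ separately, in units of
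$(k_Fq/\pi^3)\,\tr u^2$.

The line term contains the same factor ${\cal G}$ as in Section \ref{sec5}. By
Eq.~(\ref{Qint}) it equals
\begin{equation}
 -\frac1\pi\int_0^\infty Q[w_2]\,dy=\frac8{15}\ln2-\frac{19}{60}. \label{B1}
\end{equation}

In the time-ordered integral of Eq.~(\ref{Pi1}), only pairs of points with
opposite signs of $\hat n\cdot\vec q$ contribute:
\begin{equation}
 {\rm Re}\int\frac{d\omega}{2\pi i}\,\Pi_1
 =4\,{\cal P}\!\int_+d\sigma\int_-d\sigma'\,
 \frac{v(|\vec p-\vec p\,'|)}{\vec q\cdot(\vec p\,'-\vec p)} .
\end{equation}
Take $\hat m=A^{-1}\hat q/|A^{-1}\hat q|$ as polar axis, so that
$d\Omega_q=|A\hat m|^{-3}d\Omega_m$. Redefine $x=\hat k\cdot\hat m>0$ and
$x'=-\hat k'\cdot\hat m>0$. The angular average of $s^{-2}$ times this expression
is $(k_Fq/\pi^3)\int_0^1\!\int_0^1xx'\langle\overline H\rangle\,dx\,dx'$, where
\begin{equation}
 H^{-1}=(\hat m\cdot A^2\hat m)(\hat m\cdot A^4\hat m)
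 (\vec\kappa\cdot A^2\vec\kappa)(\vec\kappa\cdot A^2\hat m).
\end{equation}
With $c=(x+x')/\kappa$, Eq.~(\ref{avg}) gives
\begin{equation}
 \overline H=\frac1{\kappa^2(x+x')}\Big[1+\Big(\frac{16}{15}+\frac2{5c^2}
 +\frac{12c^2}5\Big)\tr u^2+\dots\Big].
\end{equation}
The region $c=O(u)$, where this expansion fails, contributes $o(u^2)$ because of
the weight $xx'$.

We apply Eq.~(\ref{azim}) with $x'\to-x'$. The terms $1$, $c^{-2}$ and $c^2$ lead
respectively to the integrals over the unit square
\begin{equation}
 \iint\frac{xx'}{2(x+x')^2}=\frac{2\ln2-1}4,\qquad
 \iint\frac{xx'}{(x+x')^3}=\frac14,\qquad
 \iint\frac{xx'(1+xx')}{4(x+x')^2}=\frac1{16}.
\end{equation}
Their weighted sum is $\frac8{15}\ln2-\frac1{60}$. Subtracting Eq.~(\ref{B1}), we
obtain ${\cal J}[\Pi_1]=3k_Fq/(10\pi^3)$.

For $\Pi_0$, the time-ordered integral and the line term are $k_Fq\cdot
k_F/(4\pi^2)$ times $|A^{-1}\hat q|$ and $|A\hat q|^{-1}$ respectively. The
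angular averages of these two factors differ by $\frac25\tr u^2$. Hence
${\cal J}[\Pi_0]=k_F^2q/(10\pi^2)$, and Eq.~(\ref{three}) follows.

\section{Comparison with independent results}
\label{appC}

\subsection{The two-pair spectrum}

The logarithm in Eq.~(\ref{sum3}) can be obtained without the sheared sea. Insert
in Eq.~(\ref{KK}) the second-order expression for ${\rm Im}f_{xcT}$ given in
Section IV\,A of Ref.~\cite{CV}. Let $z$ and $z'$ be the energies of the two
pairs in units of $qv_F$. At small $q$ the density spectrum of a pair is
proportional to $z$, and its transverse spectrum to $z(1-z^2)/2$. One finds
\begin{equation}
 \frac{\mu_\infty-\mu}n\simeq\frac6{\pi^2}\ln\frac1{r_s}
 \int_0^1\!\int_0^1zz'\Big[\frac{a_T}{z+z'}
 +\frac{b_T(1-z^2)}{2(z+z')^3}\Big]dz\,dz',
\end{equation}
with $a_T=8/15$ and $b_T=2/5$. The integral equals
$\frac23(1-\ln2)a_T+\frac14(2\ln2-1)b_T=(23-14\ln2)/90$, in agreement with
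Eq.~(\ref{sum3}).

\subsection{The second-order polarization}

In units with $k_F=1$, Ref.~\cite{MPP} finds a term
$(2e^4/\pi^4)C_{\rm tot}(y)\ln q$ in the proper density response at frequency
$iqy$. Their function $C_{\rm tot}$ behaves as $4/(15y^4)$ at large $y$. The
coefficient of $y^{-4}$ in this response is $K+4\mu/3$, and $K$ contains no
logarithm at this order. Replacing $q$ by the Thomas-Fermi wave vector gives the
term $(3/5\pi^2)\ln\lambda$ in $\mu/n$, as in Eq.~(\ref{ring3}).

\subsection{The dilute Fermi gas}

The method of Section \ref{sec3} also applies to the second-order energy of a gas
with scattering length $a$, which is $4(11-2\ln2)(k_Fa)^2E_F/(35\pi^2)$ per
particle. This provides a test of a nonlogarithmic term. The line term scales as
$s^{7-6}=s$, and in the pole term $W$ is replaced by
$-(4\pi a)^2k_FL(x)/(2\pi^2)$. Since
$\int_0^1x^3(1-x^2)L\,dx=(17+16\ln2)/420$, we get
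\begin{equation}
 \frac{\mu-\mu_0}{nE_F(k_Fa)^2}
 =\frac{16(11-2\ln2)-24(17+16\ln2)}{525\pi^2}
 =-\frac{8(29+52\ln2)}{525\pi^2}.
\end{equation}
The angle-dependent part of the known spin-symmetric Landau function \cite{AK} is
$(2k_Fa/\pi)^2(2x)^{-1}\cos\theta\,\ln[(1+x)/(1-x)]$, with $x=\sin(\theta/2)$.
Inserting it in Eq.~(\ref{landau}) gives the same value.

\begin{thebibliography}{99}
\bibitem{CV} S. Conti and G. Vignale, Phys. Rev. B {\bf 60}, 7966 (1999);
 arXiv:cond-mat/9811214.
\bibitem{GMB} M. Gell-Mann and K. A. Brueckner, Phys. Rev. {\bf 106}, 364 (1957).
\bibitem{DuBois} D. F. DuBois, Ann. Phys. (N.Y.) {\bf 7}, 174 (1959).
\bibitem{CM} W. J. Carr and A. A. Maradudin, Phys. Rev. {\bf 133}, A371 (1964).
\bibitem{OMS} L. Onsager, L. Mittag, and M. J. Stephen, Ann. Phys. (Leipzig)
 {\bf 18}, 71 (1966).
\bibitem{RK} A. K. Rajagopal and J. C. Kimball, Phys. Rev. B {\bf 15}, 2819
 (1977).
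\bibitem{II} A. Isihara and L. Ioriatti, Phys. Rev. B {\bf 22}, 214 (1980).
\bibitem{MPP} M. A. L. Marques, P. R. Pires, and S. Pittalis, arXiv:2611.31426.
\bibitem{Imoto} F. Imoto, arXiv:2603.23283.
\bibitem{NCT} R. Nifos\`\i, S. Conti, and M. P. Tosi, Phys. Rev. B {\bf 58},
 12758 (1998).
\bibitem{QV} Z. Qian and G. Vignale, Phys. Rev. B {\bf 65}, 235121 (2002).
\bibitem{Kwon} Y. Kwon, D. M. Ceperley, and R. M. Martin, Phys. Rev. B {\bf 50},
 1684 (1994).
\bibitem{DN} N. D. Drummond and R. J. Needs, arXiv:1307.4009.
\bibitem{VDMC} {\it Two-Electron Correlations in the Metallic Electron Gas},
 arXiv:2511.22927.
\bibitem{Nozieres} P. Nozi\`eres, {\it Theory of Interacting Fermi Systems}
 (Benjamin, New York, 1964).
\bibitem{Rice} T. M. Rice, Ann. Phys. (N.Y.) {\bf 31}, 100 (1965). There the
 Landau function is obtained by differentiating the ring energy with respect to
 the occupation numbers.
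\bibitem{loops} P. Kopietz, J. Hermisson, and K. Sch\"onhammer, Phys. Rev. B
 {\bf 52}, 10877 (1995); A. Neumayr and W. Metzner, Phys. Rev. B {\bf 58}, 15449
 (1998).
\bibitem{QF} J. J. Quinn and R. A. Ferrell, Phys. Rev. {\bf 112}, 812 (1958).
\bibitem{Calvera} V. Calvera {\it et al.}, {\it Theory of Coulomb driven
 nematicity in a multi-valley two-dimensional electron gas}, arXiv:2406.12825.
\bibitem{LG} P.-F. Loos and P. M. W. Gill, {\it The uniform electron gas},
 arXiv:1601.03544.
\bibitem{Glasser} M. L. Glasser, J. Comput. Appl. Math. {\bf 10}, 293 (1984).
\bibitem{AK} A. A. Abrikosov and I. M. Khalatnikov, Sov. Phys. JETP {\bf 6}, 888
 (1958).
\end{thebibliography}
\end{document}
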